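\documentclass[10pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Pmk}{\mathcal{P}^-_{k}}
\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\CR}{\mathcal{C}_R}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{An elementary approach to positive solutions of a degenerate\\ Lane-Emden equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\Pmk(D^2u)$ be the sum of the $k<N$ smallest eigenvalues of the Hessian. Galise proved that $\Pmk(D^2u)+u^p=0$, with zero Dirichlet data, has no positive subsolution if $p\geq1$, while for $p\in(0,1)$ it has exactly one positive solution in each uniformly convex domain, and this solution is flat at the boundary. We give a short proof, based on dilations and on a mean value inequality over $k$-planes. It uses no doubling of variables, no theorem on sums, and no other result of viscosity theory. It also shows that the solution exists in every bounded convex domain and is Lipschitz continuous.
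\end{abstract}

\section{Introduction and main result}

This note concerns nonnegative viscosity solutions of the degenerate elliptic equation
\begin{equation}\label{eq}
\Pmk(D^2u)+u^p=0,
\end{equation}
where $p>0$ and $\Pmk(X)=\lambda_1(X)+\ldots+\lambda_k(X)$ is the sum of the $k$ smallest eigenvalues of the symmetric $N\times N$ matrix $X$. Throughout, $1\leq k<N$ and $\Omega$ is a bounded domain of $\RN$.

\smallskip
The maximum principle and the eigenvalue problem for this truncated Laplacian were studied by Birindelli, Galise and Ishii \cite{BGI}, and entire solutions of \eqref{eq} by Birindelli, Galise and Leoni \cite{BGL}. Galise \cite{G} then treated the problem
\begin{equation}\label{DP}
\left\{
\begin{array}{rl}
u>0,\quad\Pmk(D^2u)+u^p=0 & \text{in $\Omega$}\\
u=0 & \text{on $\partial\Omega$}.
\end{array}\right.
\end{equation}
We write $\Omega\in\CR$ if $\Omega=\bigcap_{y\in Y}B_R(y)$ for some $R>0$ and $Y\subseteq\RN$. Our purpose is to give a simpler proof of his main result, \cite[Theorem 1.1]{G}.

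\begin{theorem}[\textbf{Galise}]\label{main}
The following statements hold.
\begin{itemize}
\item[(1)] For $p\geq1$, problem \eqref{DP} has no subsolution, whatever the bounded domain $\Omega$.
\item[(2)] For $p\in(0,1)$ and $\Omega\in\CR$, problem \eqref{DP} has exactly one solution $U\in C(\overline\Omega)$. It satisfies
\begin{equation}\label{flat}
\lim_{x\to x_0}\frac{U(x)-U(x_0)}{|x-x_0|^q}=0\qquad\text{for all $x_0\in\partial\Omega$ and $q<\frac1{1-p}$}.
\end{equation}
\end{itemize}
\end{theorem}

In \cite{G} everything rests on a comparison principle. To prove it, the equation is transformed by the substitution of Brezis and Kamin \cite{BK}, the variables are doubled, and the theorem on sums \cite[Theorem 3.2]{CIL} is applied; behind the latter stand the theorem of Alexandrov and the lemma of Jensen. Part (1) follows by rescaling and letting an auxiliary exponent tend to $1$. For part (2), a subsolution and a supersolution are built as envelopes and shown to be Lipschitz and ordered, and Perron's existence theorem is invoked. Later work on related problems \cite{BGI2,BGR} also relies on the comparison theory of \cite{CIL} and on Perron's method between barriers. We know of no other proof of the whole of Theorem \ref{main}.

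\smallskip
We replace this scheme by three observations.
\begin{itemize}
\item Both $\Pmk$ and $u^p$, $p<1$, are concave. Hence subsolutions can be mollified, and comparison reduces to the definition of supersolution.
\item Shrinking a subsolution towards a point of a convex domain gives another subsolution. This makes the largest subsolution continuous, with no appeal to comparison or to semicontinuous envelopes.
\item A single radial test function gives part (1) and the boundary behaviour together, again without comparison.
\end{itemize}
The only outside ingredients are Jensen's inequality and the fundamental solution of $I-\Delta$.

\smallskip
Each of these devices has antecedents. The mollification of subsolutions reflects the equivalence of viscosity and distributional subsolutions, see Ishii \cite{I} and Harvey and Lawson \cite{HL}. We obtain it directly from Lemma \ref{mean}, a version of the resolvent description of subharmonic functions; asymptotic mean value formulas for $\Pmk$ are in \cite{BCMR}. Uniqueness by dilation was used for the Monge-Amp\`ere equation by Tso \cite[Proposition 4.1]{T}, see also \cite[Proposition 4.5]{Le}. Deducing continuity from invariance goes back to Walsh \cite{W} for translations and to Clarke \cite{C} for dilations. The radial solutions are those of \cite{BGL,G}, and part (1) is also a consequence of the maximum principle in \cite{BGI}, as noted in \cite[Section 5]{G}. The supersolution property comes from the usual bump of Perron's method \cite[Section 4]{CIL}, which we write out. Our contribution is to combine these ideas into a complete elementary proof. The argument uses the concavity of $\Pmk$, and we do not address the results of \cite{G} on $\mathcal P^+_k$.

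\medskip
Section \ref{prel} contains the mean value inequality and the comparison principle. Theorem \ref{main} is proved in Section \ref{pos}. Section \ref{ext}, which is not needed for that proof, deals with general convex domains and Lipschitz regularity.

\section{Preliminaries}\label{prel}

For a $k$-dimensional subspace $E\subset\RN$ with orthonormal basis $e_1,\ldots,e_k$, put $\Delta_E\varphi=\sum_i\langle D^2\varphi\,e_i,e_i\rangle$. We have Ky Fan's formula
\begin{equation}\label{fan}
\Pmk(D^2\varphi)=\min_E\Delta_E\varphi.
\end{equation}
Indeed, $\Delta_E\varphi=\sum_ja_j\lambda_j(D^2\varphi)$, where the squared lengths $a_j\in[0,1]$ of the projections on $E$ of an orthonormal eigenbasis add up to $k$. Thus $\Pmk$ is continuous, nondecreasing and positively homogeneous of degree one.

A \emph{subsolution} of \eqref{eq} is an upper semicontinuous $u\geq0$ such that $\Pmk(D^2\varphi(x_0))+u^p(x_0)\geq0$ whenever a $C^2$ function $\varphi$ touches $u$ from above at $x_0$. \emph{Supersolutions} are lower semicontinuous and satisfy the opposite inequality when touched from below. A \emph{solution} is both. For $C^2$ functions these are the pointwise notions.

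The subsolution inequality is automatic where $u=0$, because there $\varphi$ has a local minimum. So a subsolution $u\in C(\overline\Omega)$ with $u=0$ on $\partial\Omega$, extended by zero, is a subsolution in $\RN$. We denote by $\cS$ the set of these extended functions.

For $p\in(0,1)$ let $\beta=\frac2{1-p}$. Since $\beta-2=\beta p$, equation \eqref{eq} is invariant under the dilations $u\mapsto u_{z,\lambda}$ defined by
\begin{equation}\label{dil}
u_{z,\lambda}\big(z+\lambda(x-z)\big)=\lambda^\beta u(x).
\end{equation}
If $\Omega$ is convex, $z\in\overline\Omega$ and $\lambda\in(0,1)$, then $z+\lambda(\Omega-z)\subseteq\Omega$, so $u\in\cS$ implies $u_{z,\lambda}\in\cS$. If moreover $z\in\Omega$, then $u_{z,\lambda}$ has compact support in $\Omega$.

\medskip
The fundamental solution of $I-\Delta$ in $\R^k$ is the radial probability density
$$\kappa(y)=\int_0^\infty(4\pi s)^{-k/2}e^{-s-|y|^2/(4s)}\,ds.$$
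For $t>0$ and bounded continuous $g$ on $\RN$, consider the average
$$
Kg(x)=K_{E,t}\,g(x)=\int_Eg(x-\sqrt t\,y)\,\kappa(y)\,dy.
$$
The operator $K$ preserves order and constants, it commutes with convolutions, and $Kg\to g$ pointwise as $t\to0$. Let $\cT$ be the set of $C^2$ functions on $\RN$ that are constant outside a compact set. For $g\in\cT$ we have $Kg\in C^2(\RN)$, and $\kappa-\Delta\kappa=\delta_0$ gives
\begin{equation}\label{res}
Kg-t\Delta_EKg=K(g-t\Delta_Eg)=g.
\end{equation}

\begin{lemma}\label{mean}
A nonnegative $u\in C_c(\RN)$ is a subsolution of \eqref{eq} in $\RN$ if and only if
\begin{equation}\label{mv}
u\leq K_{E,t}(u+tu^p)\qquad\text{for all $E$ and all $t>0$}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be a subsolution. Take $g\in\cT$ with $g\geq u+tu^p$, and set $w=Kg\geq0$. If $u-w$ is positive somewhere, it attains a positive maximum, since $u$ has compact support. At the maximum point $\Delta_Ew\geq\Pmk(D^2w)\geq-u^p$, so \eqref{res} gives $w=g+t\Delta_Ew\geq u$ there, which is absurd. Hence $u\leq Kg$. Letting $g\to u+tu^p$ uniformly (mollify and add a small constant), we get \eqref{mv}.

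Conversely, assume \eqref{mv} and let $\varphi$ touch $u$ from above at $x_0$. Replacing $\varphi$ by $\chi\varphi+(1-\chi)\max u$, with $\chi$ a cutoff equal to $1$ near $x_0$, we may assume that $\varphi\in\cT$ and $\varphi\geq u$ in $\RN$. Then
$$
K(\varphi-t\Delta_E\varphi)(x_0)=\varphi(x_0)=u(x_0)\leq K(\varphi+tu^p)(x_0),
$$
that is, $K(\Delta_E\varphi+u^p)(x_0)\geq0$. Let $t\to0$ and minimize over $E$.
\end{proof}

Uniqueness will follow from the next result.

\begin{theorem}[\textbf{Comparison principle}]\label{CP}
Let $p\in(0,1)$ and let $\Omega$ be convex. If $u\in\cS$ and $v>0$ is a supersolution of \eqref{eq} in $\Omega$, then $u\leq v$ in $\Omega$.
\end{theorem}

\begin{proof}
Fix $z\in\Omega$ and $\lambda\in(0,1)$. Let $w=u_{z,\lambda}$ and $\phi=w*\rho_\varepsilon$, where $\rho_\varepsilon$ is a standard mollifier and $\varepsilon$ is so small that $\phi\in C_c^\infty(\Omega)$. Convolving \eqref{mv} for $w$ with $\rho_\varepsilon$, and using Jensen's inequality $w^p*\rho_\varepsilon\leq\phi^p$, we see that $\phi$ satisfies \eqref{mv}. Being smooth, $\phi$ is then a classical subsolution.

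Suppose that $\theta=\max_\Omega(\phi/v)>1$; the maximum is attained since $\phi$ has compact support. At a maximum point $\phi/\theta$ touches $v$ from below, so there
$$
\theta v^p\leq-\Pmk(D^2\phi)\leq\phi^p=\theta^pv^p.
$$
This is impossible, as $p<1$ and $v>0$. Hence $\phi\leq v$. Letting $\varepsilon\to0$ we find $\lambda^\beta u(z)=w(z)\leq v(z)$, and it remains to let $\lambda\to1$.
\end{proof}

\section{The positive solution of $\Pmk(D^2u)+u^p=0$}\label{pos}

Let $G(s)=\frac{s^{1-p}}{1-p}$ for $p\neq1$ and $G(s)=\log s$ for $p=1$. Set $G(0)=G(0^+)$, which is $0$ if $p<1$ and $-\infty$ if $p\geq1$. Suppose that $\varphi>0$ satisfies $G(\varphi)=m-\frac c{2k}|x-y|^2$ in an open set, with $m,c$ constant. Then $D\varphi=-\frac ck\varphi^p\,(x-y)$ and
$$
D^2\varphi=-\frac ck\varphi^p\,I+\frac{pc^2}{k^2}\varphi^{2p-1}\,(x-y)\otimes(x-y).
$$
The last term is nonnegative and has rank at most one. Since $k<N$, it follows that
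\begin{equation}\label{rad}
\Pmk(D^2\varphi)=-c\,\varphi^p.
\end{equation}

\begin{proposition}\label{apriori}
Let $\Omega\subseteq B_R(y)$, and let $u\in USC(\overline\Omega)$ be a subsolution of \eqref{eq} in $\Omega$ with $u=0$ on $\partial\Omega$. If $p\geq1$, then $u\equiv0$. If $p\in(0,1)$, then
\begin{equation}\label{bump}
u(x)\leq b_{y,R}(x):=\left[\frac{1-p}{2k}\left(R^2-|x-y|^2\right)^+\right]^{\frac1{1-p}}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $c>1$. The upper semicontinuous function $G(u)+\frac c{2k}|x-y|^2$ attains its maximum $m\in[-\infty,\infty)$ over $\overline\Omega$ at some $x_0$. If $u(x_0)>0$, then $x_0\in\Omega$, and $\varphi=G^{-1}(m-\frac c{2k}|x-y|^2)$ is smooth near $x_0$ and touches $u$ from above there. By \eqref{rad} this gives $(1-c)u^p(x_0)\geq0$, which is false. Therefore $u(x_0)=0$ and $m\leq G(0)+\frac c{2k}R^2$. For $p\geq1$ this means $m=-\infty$, that is, $u\equiv0$. For $p<1$ we obtain \eqref{bump} as $c\to1$.
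\end{proof}

From now on $p\in(0,1)$. We set $d(x)={\rm dist}(x,\partial\Omega)$ and
$$
U(x)=\sup_{u\in\cS}u(x),\qquad x\in\RN.
$$

\begin{proposition}\label{largest}
If $\Omega\in\CR$, then $U\in\cS$ and $U>0$ in $\Omega$. Moreover
\begin{equation}\label{bdry}
U(x)\leq\left(\frac{(1-p)R}k\,|x-x_0|\right)^{\frac1{1-p}}\qquad\text{for $x\in\Omega$, $x_0\in\partial\Omega$}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{rad} with $c=1$, the function $b_{z,d(z)}$ solves \eqref{eq} where it is positive. So it belongs to $\cS$ for each $z\in\Omega$, and $U(z)>0$.

Let $x_0\in\partial\Omega$. Since $x_0\in\overline\Omega\setminus\Omega$, one of the balls $B_R(y)$ defining $\Omega$ has $x_0$ on its boundary. Then $R^2-|x-y|^2\leq2R|x-x_0|$ in $\Omega$, and \eqref{bump} gives \eqref{bdry}. In particular $U$ is finite, and continuous at the points of $\partial\Omega$.

Let $x\neq x'$ be points of $\Omega$, and put
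$$
z=x'+d(x')\frac{x'-x}{|x'-x|}\in\overline\Omega,\qquad\lambda=\frac{d(x')}{d(x')+|x-x'|},
$$
so that $z+\lambda(x-z)=x'$. For $u\in\cS$ we have $u_{z,\lambda}\in\cS$, whence $\lambda^\beta u(x)\leq U(x')$ by \eqref{dil}. Thus
\begin{equation}\label{har}
U(x)\leq\left(1+\frac{|x-x'|}{d(x')}\right)^\beta U(x').
\end{equation}
Exchanging $x$ and $x'$, we see that $\log U$ is locally Lipschitz in $\Omega$. Hence $U\in C_c(\RN)$.

Finally, every $u\in\cS$ satisfies $u\leq K(u+tu^p)\leq K(U+tU^p)$. So $U$ satisfies \eqref{mv}, and $U\in\cS$ by Lemma \ref{mean}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is contained in Proposition \ref{apriori}. In part (2), uniqueness follows from Theorem \ref{CP}, applied to two solutions in both orders, and \eqref{flat} follows from \eqref{bdry}. By Proposition \ref{largest}, it only remains to check that $U$ is a supersolution in $\Omega$.

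If it is not, some $\varphi$ touches $U$ from below at a point $x_0\in\Omega$ where $\Pmk(D^2\varphi)+U^p>0$. By continuity this inequality holds in a small closed ball $B\subset\Omega$ centered at $x_0$, even after subtracting $|x-x_0|^4$ from $\varphi$. We may thus assume that $\varphi+\varepsilon<U$ on $\partial B$ for some $\varepsilon>0$. Let $w=\max\{U,\varphi+\varepsilon\}$ in $B$ and $w=U$ elsewhere; this is a continuous function. Let $\psi$ touch $w$ from above at $x$. If $w(x)=U(x)$, then $\psi$ touches the subsolution $U$ from above. Otherwise $x\in B$ and $\psi$ touches $\varphi+\varepsilon$ from above, so at $x$
$$
\Pmk(D^2\psi)+w^p\geq\Pmk(D^2\varphi)+U^p>0.
$$
Hence $w\in\cS$. But $w(x_0)>U(x_0)$, contrary to the definition of $U$.
\end{proof}

\section{Some extensions}\label{ext}

Uniform convexity, as opposed to convexity, was needed only for \eqref{bdry}. Also, \eqref{har} is a gradient estimate. These two remarks give the following.

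\begin{theorem}
Let $p\in(0,1)$ and let $\Omega$ be any bounded convex domain. Then \eqref{DP} has exactly one solution $U\in C(\overline\Omega)$, and $U$ is Lipschitz continuous in $\overline\Omega$. If $\Omega\in\CR$, then $|DU|\leq C\,d^{\frac p{1-p}}$ almost everywhere, with $C=C(p,k,R)$.
\end{theorem}

\begin{proof}
As before $U>0$ in $\Omega$, and $M=\sup U$ is finite by Proposition \ref{apriori}. Let $L={\rm diam}\,\Omega$. Given $x_0\in\partial\Omega$, choose a unit vector $\nu$ such that $\ell(x)=\langle x-x_0,\nu\rangle\geq0$ in $\overline\Omega$. The function $\psi=M^p\ell\,(L-\ell)$ is nonnegative in $\overline\Omega$, and $\Pmk(D^2\psi)=-2M^p$. For $u\in\cS$, a positive maximum of $u-\psi$ over $\overline\Omega$ would be interior and would give $u^p\geq2M^p$, which is false. Thus
$$U(x)\leq M^pL\,|x-x_0|.$$
With this bound in place of \eqref{bdry}, the proofs of existence and uniqueness are unchanged.

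By \eqref{har}, $|DU|\leq\beta\,U/d$ almost everywhere in $\Omega$. Hence $|DU|\leq\beta M^pL$, and $U$ is Lipschitz in the convex set $\overline\Omega$. If $\Omega\in\CR$, we bound $U/d$ by \eqref{bdry} instead.
\end{proof}

\end{document}
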